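# The global dimension of Schur algebras and q-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global dimension of the Schur algebra $S(n,r)$ and of the $q$-Schur algebra $S_q(n,r)$ for all $n$, $r$, $q\neq0$ and all characteristics. The proof adapts Gruber's method of studying tensor products through the top term of a minimal tilting complex and a tensor ideal of tilting modules.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge 0$. Modules over $S(n,r)$ are the polynomial representations of $GL_n$ of degree $r$. For $q\in K^\times$, let $S_q(n,r)$ be the $q$-Schur algebra, so that $S_1(n,r)=S(n,r)$. Let $\ell\geq2$ be minimal with $1+q+\dots+q^{\ell-1}=0$. We assume that $\ell$ exists, since otherwise $S_q(n,r)$ is semisimple. If $q=1$, then $\ell=p$.

### Previous results

These algebras have finite global dimension. Its value was known in the following cases.

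* Totaro [Tot] proved $\operatorname{gldim}S(n,r)\le 2(r-\sigma_p(r))$, with equality for $n\ge r$. Here $\sigma_p$ is the sum of the base-$p$ digits. Donkin [D3, §4.8] proved the quantum analogue. Fang, Hu and Koenig [FHK] treated individual blocks, again for $n\ge r$.
* Parker computed the global dimension of $S(2,r)$, $S(3,r)$ and $S_q(2,r)$ in [P1]. In [P2] she treated the case $p>n$, the case $n=p$ with $p\mid r$, and quantum analogues.
* The semisimple cases were classified in [DN] and [EN].

Parker records the general problem as open in [P2], and I know of no later solution. In particular, no formula for all $r$ was known for any pair $(n,p)$ with $n\ge4$ and $p\le n$. According to [P2], conjectural values appear in §6.5 of her thesis. I have not seen the thesis and have not compared those values with the ones below.

### New results

Put $D_\ell=\{0,1,\dots,\max(\ell-1,2)\}$.

Suppose $p>0$. Call a sequence $\mathbf m=(m_0,m_1,\dots)$ *$n$-admissible* if all $m_j\in D_p$ and $\sum_j m_jp^j\le n$. For odd $p$, these are the base-$p$ expansions of the integers $0,\dots,n$. For $i\ge0$, let $j\le i$ be maximal with $m_j\ne0$, and put

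$$
w_i(\mathbf m)=\begin{cases}
1 & \text{if } j=i,\\
(p+1-m_j)\,p^{\,i-j-1} & \text{if } j<i \text{ and } m_j<p,\\
\lceil 3\cdot 2^{\,i-j-2}\rceil & \text{if } j<i \text{ and } m_j=p=2,\\
\infty & \text{if there is no such } j.
\end{cases}
$$

**Theorem A.** *Let $p>0$ and $n\ge1$, and write $r=\sum_i r_ip^i$ in base $p$. Then, with $0\cdot\infty=0$,*

$$
\operatorname{gldim}S(n,r)=2\Big(r-\min_{\mathbf m\ n\text{-admissible}}\ \sum_i r_i\,w_i(\mathbf m)\Big).
$$

This follows from a recursion which also settles the quantum case. Write

$$g_q(n,r)=\tfrac12\operatorname{gldim}S_q(n,r),\qquad g(n,r)=\tfrac12\operatorname{gldim}S(n,r).$$

For nonzero $m\in D_\ell$, define

$$
e(m,s)=\begin{cases}(m-1)\lfloor s/\ell\rfloor & \text{if } m<\ell,\\ \lfloor s/(2p)\rfloor & \text{if } m=\ell=2,\end{cases}
$$

where the second value is read as $0$ if $p=0$. We let $g_q(0,s)$, $g(0,s)$ and $e(0,s)$ be $0$ for $s=0$ and $-\infty$ for $s>0$.

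**Theorem B.** *For all $n\geq1$ and $r\ge0$,*

$$
g_q(n,r)=\max\big\{\,e(m,s)+(\ell-1)t+g(u,t)\,\big\},
$$

*where the maximum is over $m\in D_\ell$ and integers $u,s,t\ge0$ with $m+\ell u\le n$ and $s+\ell t=r$.*

The term $g(u,t)$ is given by Theorem A if $p>0$, and it is $0$ if $p=0$ and $u\geq1$. So the two theorems determine $\operatorname{gldim}S_q(n,r)$ in every case.

**Corollary C.** *Let $p>0$, $p^k\le n<p^{k+1}$ and $a=\lfloor n/p^k\rfloor$.*

1. *Totaro's bound $2(r-\sigma_p(r))$ is attained if and only if $n\ge\sum_{i:\,r_i\ne0}p^i$.*
2. *We have*
$$\operatorname{gldim}S(n,r)\le 2\Big(r-(p+1-a)\lfloor r/p^{k+1}\rfloor-\sum_{i\le k}r_i\Big),$$
*with equality if $n\ge ap^k+\sum_{i<k,\ r_i\neq0}p^i$. In particular,*
$$\limsup_{r\to\infty}\frac{\operatorname{gldim}S(n,r)}{r}=2\Big(1-\frac{p+1-a}{p^{k+1}}\Big).$$

**Corollary D.** *If $p=0$, then $\operatorname{gldim}S_q(n,r)=2(\min(n,\ell)-1)\lfloor r/\ell\rfloor$, unless $n=\ell$ and $\ell\nmid r$. In that case it is $2(\ell-2)\lfloor r/\ell\rfloor$.*

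For example, Theorem A gives $\operatorname{gldim}S(4,r)=4\lfloor r/3\rfloor$ for $p=3$. For $p=2$ it gives

$$
\operatorname{gldim}S(4,r)=\begin{cases}3r/2& \text{if } r\equiv0\pmod 4,\\ r+2\lfloor r/8\rfloor& \text{if } r\equiv2\pmod 4,\\ r-1& \text{if } r\text{ is odd}.\end{cases}
$$

### Method

Gruber [G1] reads off the good filtration dimension of a tensor product from the top term of its minimal tilting complex. He controls that term with the tensor ideal of negligible tilting modules, and combines this with Steinberg's tensor product theorem. For $GL_m$ this requires $m\le\ell$.

We use instead the ideal of tilting modules whose highest weights have no $\ell$ equal entries. It is the negligible ideal when $m=\ell$, but it is available for every $m$. A top-term argument inside this ideal (Lemma 3.2) bounds the projective dimension of its members (Proposition 3.5). Ringel duality and Steinberg's theorem reduce the whole problem to that bound.

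## 2. Standard facts

Let $G=G(n)$ be the Dipper–Donkin quantum general linear group, which is $GL_n$ if $q=1$. All modules are finite-dimensional. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, induced and indecomposable tilting modules. Let $\mathrm{Pol}(n,r)$ be the category of $S_q(n,r)$-modules.

Let $V$ be the natural module, with exterior and symmetric powers $\Lambda^a$ and $S^a$. For a composition $\alpha$, always with positive parts, put $\Lambda^\alpha=\bigotimes_i\Lambda^{\alpha_i}$ and $S^\alpha=\bigotimes_iS^{\alpha_i}$.

A bar denotes the corresponding object for the classical group $\bar G=GL_n$. The Frobenius twist $X\mapsto X^F$ is an exact monoidal functor from $\bar G$-modules to $G$-modules. It multiplies weights by $\ell$.

A partition is *$\ell$-regular* if no nonzero part occurs $\ell$ or more times. It is *restricted* if its transpose $\lambda'$ is $\ell$-regular.

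We use the following facts. For $q=1$, see [J, II.2–5, II.A, II.E] and [D1, §3]. For general $q$, see [D2] and [D3, §§2.1, 3.2, 3.3, 4.1–4.3 and the Appendix].

**(F1)** The $G$-modules form a rigid braided highest weight category. We have $\Delta(\lambda)^*\cong\nabla(\lambda^*)$ and $T(\lambda)^*\cong T(\lambda^*)$, where $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. Tensor products of tilting modules are tilting, and $\det\otimes T(\lambda)\cong T(\lambda+(1^n))$. Ext groups in $\mathrm{Pol}(n,r)$, or in its subcategory defined by a saturated set of weights, agree with those over $G$.

**(F2)** $\mathrm{Pol}(n,r)$ has a duality fixing the simple modules and the tilting modules. Its tilting modules are the summands of direct sums of the $\Lambda^\alpha$ with $|\alpha|=r$. If $\alpha$ has at most $n$ parts, then $S^\alpha$ is injective in $\mathrm{Pol}(n,r)$, and $\dim\operatorname{Hom}(M,S^\alpha)$ is the dimension of the weight space $M_\alpha$.

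**(F3)** Each partition is uniquely $\lambda=\lambda^0+\ell\lambda^1$ with $\lambda^0$ restricted and $\lambda^1$ a partition, and $L(\lambda)\cong L(\lambda^0)\otimes\bar L(\lambda^1)^F$. The module $L(\lambda^0)$ is a quotient of $V^{\otimes|\lambda^0|}$. The indecomposable summands of $V^{\otimes s}$ are the $T(\nu)$ with $\nu$ an $\ell$-regular partition of $s$ having at most $n$ parts. If $n\ge s$, then $V^{\otimes s}$ is projective in $\mathrm{Pol}(n,s)$.

**(F4)** For $N\ge n$, the truncation functor $\mathrm{Pol}(N,r)\to\mathrm{Pol}(n,r)$ is exact and compatible with tensor products and exterior algebras. It is surjective on homomorphisms between tilting modules. It is an equivalence if $n\ge r$.

**(F5) Ringel duality.** Let $N\ge r$. Let $\mathcal Q(n,r)\subseteq\mathrm{Pol}(N,r)$ consist of the modules whose weights have all entries at most $n$. Its simple objects are the $L(\lambda)$ with $\lambda_1\le n$, and this set of weights is saturated. Let $P_n(\lambda)$ be the projective cover of $L(\lambda)$ in $\mathcal Q(n,r)$. There is an equivalence
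$$D^b(\mathrm{Pol}(n,r))\simeq D^b(\mathcal Q(n,r))$$
which takes $T(\nu)$ to $P_n(\nu')$ and takes the injective modules onto the tilting modules.

**(F6) Induction.** Let $\operatorname{Ind}$ denote induction from the Borel subgroup. For dominant $\nu$ and a $G$-module $M$, we have $M\otimes\nabla(\nu)\cong R\operatorname{Ind}(M\otimes K_\nu)$. Put $\rho=(n-1,\dots,1,0)$, and write $H^j\langle\gamma\rangle=R^j\operatorname{Ind}K_{\gamma-\rho}$ for $\gamma\in\mathbb Z^n$.

* If $\gamma$ is strictly decreasing, then $H^0\langle\gamma\rangle=\nabla(\gamma-\rho)$ and $H^j\langle\gamma\rangle=0$ for $j\neq0$.
* If $\gamma_i=\gamma_{i+1}$ for some $i$, then $H^j\langle\gamma\rangle=0$ for all $j$.
* If $0<\gamma_{i+1}-\gamma_i<\ell$, and $\tilde\gamma$ is obtained by swapping these two entries, then $H^{j+1}\langle\gamma\rangle\cong H^j\langle\tilde\gamma\rangle$ for all $j\in\mathbb Z$.

The last statement is Bott's rule for small weights [J, II.5.4]. For any $q$, it follows from the rank-one calculation for the minimal parabolic subgroup. There, $R^1\operatorname{Ind}K_{\gamma-\rho}$ and $\operatorname{Ind}K_{\tilde\gamma-\rho}$ are the only nonzero derived functors, and both have the character of the same simple module.

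### Good filtration dimension

Let $\operatorname{gfd}M$ be the largest $i$ such that $\operatorname{Ext}^i(\Delta(\lambda),M)\ne0$ for some $\lambda$, with $\operatorname{gfd}0=-\infty$.

By [G2], every module $M$ is isomorphic in the derived category to a *minimal tilting complex* $C(M)$. This is a bounded complex of tilting modules whose differentials induce no isomorphism between nonzero direct summands. It is a direct summand of every bounded complex of tilting modules representing $M$. Its top degree is $\operatorname{gfd}M$.

The identity of the top term gives a nonzero Ext class, so

$$
\operatorname{gfd}M=\max\{i:\operatorname{Ext}^i(T,M)\ne0\text{ for some tilting module }T\}.\tag{2.1}
$$

If $M$ lies in $\mathrm{Pol}(n,r)$ or $\mathcal Q(n,r)$, then $T$ can be taken in the same category. Tensoring minimal complexes shows that $\operatorname{gfd}(M\otimes M')\le\operatorname{gfd}M+\operatorname{gfd}M'$. Long exact sequences give two further rules.

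**(R1)** If a bounded complex $X^\bullet$ represents $M$, then $\operatorname{gfd}M\le\max_i(i+\operatorname{gfd}X^i)$. Also, $\operatorname{gfd}M$ is at most the maximum of $\operatorname{gfd}$ on the composition factors of $M$.

**(R2)** If $0\to M'\to M\to M''\to0$ is exact and $\operatorname{gfd}M'\le\operatorname{gfd}M''$, then $\operatorname{gfd}M\ge\operatorname{gfd}M''$.

We also use two published theorems.

* **Mazorchuk–Ovsienko [MO].** For a quasi-hereditary algebra with a duality fixing the simple modules, the global dimension is twice the projective dimension of the characteristic tilting module.
* **Parker [P1, §3].** Let $p>0$. Then $g(2,a)\le\lfloor a/p\rfloor$. If $\ell=2$, then $g_q(2,s)$ is $s/2$ for even $s$ and $\lfloor s/(2p)\rfloor$ for odd $s$.

Parker's theorem is needed only in the case $m=\ell=2$.

**Lemma 2.1.** *The projective dimension of $T(\nu)$ in $\mathrm{Pol}(n,r)$ equals $\operatorname{gfd}P_n(\nu')$. Moreover,*

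$$
g_q(n,r)=\max_{M\in\mathrm{Pol}(n,r)}\operatorname{gfd}M=\max_{M\in\mathcal Q(n,r)}\operatorname{gfd}M .
$$

*Proof.* By duality, the projective dimension $d$ of $T(\nu)$ equals its injective dimension. The functor $\operatorname{Ext}^d(-,T(\nu))$ turns injections into surjections, so it is nonzero on some injective module. Thus $d$ is the largest $i$ with $\operatorname{Ext}^i(J,T(\nu))\neq0$ for an injective $J$. The first claim now follows from (F5) and (2.1).

By [MO], $g_q(n,r)=\max_\nu\operatorname{pd}T(\nu)$. This equals the first maximum by (2.1). By (R1), applied to projective resolutions, the second maximum is attained on some $P_n(\nu')$. So it also equals $g_q(n,r)$. ∎

The same statements hold for $\bar G$, with $g$ in place of $g_q$.

## 3. A tensor ideal and the main estimate

In this section $G=G(m)$ with $m\ge1$. Call a dominant weight $\nu\in\mathbb Z^m$ *sparse* if no $\ell$ of its entries are equal. Zero entries count here. Let $\mathcal I$ be the class of direct sums of modules $T(\nu)$ with $\nu$ sparse. It is closed under duals and under tensoring with $\det^{\pm1}$.

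For $q=1$ and $p=2$, the next lemma is a case of [J, Lemma E.8]. Tilting ideals in characteristic $2$ are also studied in [Co].

**Lemma 3.1.** *If $T\in\mathcal I$ and $X$ is tilting, then $T\otimes X\in\mathcal I$.*

*Proof.* Let $\mu:V^{\otimes t}\to\Lambda^t$ be the multiplication map. We first show that

$$
\operatorname{Hom}(T,X\otimes V^{\otimes t})\longrightarrow\operatorname{Hom}(T,X\otimes\Lambda^t)\tag{3.1}
$$

is surjective for all $T\in\mathcal I$ and all tilting $X$.

Take $T$ and $X$ indecomposable, and twist both by a large power of $\det$. Then $T$ is a summand of some $V^{\otimes s}$ by (F3), and $X$ is a summand of some $\Lambda^\alpha$. So it suffices to treat $V^{\otimes s}$ in place of $T$, with $X=\Lambda^\alpha$ and $s=|\alpha|+t$. For $G(N)$ with $N\ge\max(s,m)$, the corresponding map is surjective because $V^{\otimes s}$ is projective. Surjectivity for $G(m)$ follows from (F4).

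Now take $X=T\otimes(\Lambda^t)^*$. By rigidity, (3.1) becomes the map
$$\operatorname{Hom}(T^*\otimes\Lambda^t,\;T^*\otimes V^{\otimes t})\to\operatorname{End}(T^*\otimes\Lambda^t)$$
induced by $1\otimes\mu$. Hence $1\otimes\mu$ splits. Since $\mathcal I$ is closed under duals, $T\otimes\Lambda^t$ is a summand of $T\otimes V^{\otimes t}$ for every $T\in\mathcal I$.

Let $T=T(\nu)$ with $\nu$ sparse. After twisting by $\det$, we may assume $\nu_m\ge1$. Then $T\otimes V^{\otimes t}$ is a summand of a tensor power of $V$, and all entries of all its weights are positive. By (F3), the highest weights of its indecomposable summands are $\ell$-regular with $m$ nonzero parts. They are therefore sparse.

Thus $\mathcal I$ is stable under tensoring with each $\Lambda^t$ and with $\det^{-1}$. By (F1) and (F2), this proves the lemma. ∎

For a $G$-module $M$, define

$$
\delta(M)=\max_{T\in\mathcal I}\operatorname{gfd}(T\otimes M).
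$$

Then $\delta(M)\le\operatorname{gfd}M$, and (R1) and (R2) hold with $\delta$ in place of $\operatorname{gfd}$.

**Lemma 3.2.** *Let $M$ and $M'$ be $G$-modules.*

1. *$\operatorname{Ext}^i(T,M)=0$ for $T\in\mathcal I$ and $i>\delta(M)$.*
2. *$\delta(M\otimes M')\le\delta(M)+\delta(M')$.*
3. *$\delta(M)\le\max_{\nu\text{ sparse}}\operatorname{gfd}(M\otimes\nabla(\nu))$.*

*Proof.* We may assume that $M$ and $M'$ are nonzero.

(1) We have $\operatorname{Ext}^i(T,M)=\operatorname{Ext}^i(\Delta(0),T^*\otimes M)$, and $T^*\in\mathcal I$.

(2) Let $T\in\mathcal I$. The complex $C=C(T\otimes M)$ is a summand of $T\otimes C(M)$, so its terms lie in $\mathcal I$ by Lemma 3.1. They vanish in degrees above $\delta(M)$. The complex $C\otimes M'$ represents $T\otimes M\otimes M'$, and each of its terms has $\operatorname{gfd}$ at most $\delta(M')$. Now apply (R1).

(3) Choose $T\in\mathcal I$ such that $C=C(T\otimes M)$ has top degree $d=\delta(M)$. Let $T(\kappa)$ be a summand of $C^d$. As in (2), $\kappa$ is sparse.

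The inclusion $\iota:\Delta(\kappa)\hookrightarrow T(\kappa)\subseteq C^d$ defines a class in
$$H^d\operatorname{Hom}(\Delta(\kappa),C)=\operatorname{Ext}^d(\Delta(\kappa),T\otimes M).$$
Suppose this class is zero. Then $\iota$ lifts to a map $\Delta(\kappa)\to C^{d-1}$. The lift extends to $T(\kappa)$, because $T(\kappa)/\Delta(\kappa)$ has a Weyl filtration. The composite
$$T(\kappa)\to C^{d-1}\to C^d\to T(\kappa)$$
is the identity on $\Delta(\kappa)$. It is therefore not nilpotent, so it is an automorphism. This contradicts the minimality of $C$.

Hence
$$\operatorname{Ext}^d(T^*,M\otimes\nabla(\kappa^*))\cong\operatorname{Ext}^d(\Delta(\kappa),T\otimes M)\ne0.$$
By (2.1), $\operatorname{gfd}(M\otimes\nabla(\kappa^*))\ge d$, and $\kappa^*$ is sparse. ∎

The next lemma is a homological form of the classical ribbon rule for multiplying a Schur function by $e_t(x_1^\ell,\dots,x_m^\ell)$.

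For a dominant weight $\nu$, put $\beta=\nu+\rho$, so that $\beta_1>\dots>\beta_m$. For $A\subseteq\{1,\dots,m\}$, let $1_A$ be its indicator vector, and put

$$
\operatorname{inv}(A)=\#\{(i,j): i\notin A,\ j\in A,\ \beta_j<\beta_i<\beta_j+\ell\}.
$$

If $\beta+\ell1_A$ has distinct entries, write its decreasing rearrangement as $\nu_A+\rho$.

**Lemma 3.3.** *In the derived category, $(\bar\Lambda^t)^F\otimes\nabla(\nu)$ is an iterated extension of the objects $\nabla(\nu_A)[-\operatorname{inv}(A)]$. Here $A$ runs over the $t$-element subsets for which $\beta+\ell1_A$ has distinct entries.*

*Proof.* Over the Borel subgroup, $(\bar\Lambda^t)^F$ has a filtration with one-dimensional quotients of weights $\ell1_A$, where $|A|=t$. By (F6), it suffices to compute $H^\bullet\langle\gamma\rangle$ for $\gamma=\beta+\ell1_A$.

There are exactly $\operatorname{inv}(A)$ pairs $i<j$ with $\gamma_i<\gamma_j$, and each satisfies $\gamma_j-\gamma_i<\ell$. So we can sort $\gamma$ into weakly decreasing order by $\operatorname{inv}(A)$ adjacent swaps, each of the kind allowed in (F6). Each swap shifts the degree by one. Now apply the first two statements of (F6) to the sorted sequence. ∎

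**Lemma 3.4.** *Let $1\le t\le m$ and $\delta_t=\delta\big((\bar\Lambda^t)^F\big)$. Then*

$$\delta_t\le(\ell-2)t\qquad\text{and}\qquad\delta_t\le t(m-t).$$

*If $m=\ell\ge3$, then also $\delta_2\le2(\ell-2)-1$.*

*Proof.* By Lemmas 3.2(3) and 3.3, it suffices to prove these bounds for $\operatorname{inv}(A)$, with $|A|=t$ and $\nu$ sparse. The bound $t(m-t)$ is clear.

Since $\nu$ is sparse, $\beta$ does not contain $\ell$ consecutive integers. So each open interval $(\beta_j,\beta_j+\ell)$ contains at most $\ell-2$ entries of $\beta$. This gives the bound $(\ell-2)t$.

Finally, let $m=\ell\ge3$ and $A=\{j,j'\}$ with $\beta_j<\beta_{j'}$. Suppose $\operatorname{inv}(A)=2(\ell-2)$. Then all $\ell-2\geq1$ remaining entries lie in $(\beta_{j'},\beta_j+\ell)$. The interval $(\beta_j,\beta_j+\ell)$ then contains these entries and also $\beta_{j'}$. That is $\ell-1$ entries, a contradiction. ∎

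**Proposition 3.5.** *Let $\nu$ be an $\ell$-regular partition of $s$ with exactly $m\geq1$ nonzero parts. In $\mathrm{Pol}(m,s)$,*

$$
\operatorname{pd}T(\nu)\le\begin{cases}e(m,s)&\text{if } m\in D_\ell,\\ (\ell-2)\lfloor s/\ell\rfloor&\text{if } m=\ell\ge3,\\ (\ell-1)\lfloor s/\ell\rfloor&\text{if } m>\ell.\end{cases}
$$

*Proof.* The weight $\nu$ is sparse. By Lemma 3.2(1), it suffices to bound the maximum $d$ of $\delta$ on $\mathrm{Pol}(m,s)$.

*Reduction to Frobenius twists.* By (R1), $d=\delta(L(\lambda))$ for some $\lambda$. Put $X=\bar L(\lambda^1)$ and $a=|\lambda^1|\le\lfloor s/\ell\rfloor$. By (F3), there is a surjection $V^{\otimes|\lambda^0|}\otimes X^F\to L(\lambda)$. Its kernel lies in $\mathrm{Pol}(m,s)$, so it has $\delta\le d$. By (R2) and Lemma 3.2(2),

$$
d\le\delta\big(V^{\otimes|\lambda^0|}\otimes X^F\big)\le\delta(X^F).
$$

*The case $m=\ell=2$.* Here $\delta_t\le0$ for all $t$. By Lemma 3.2(2) and (F2), $\delta(\bar T^F)\le0$ for every polynomial tilting $\bar G$-module $\bar T$. Applying (R1) to $C(X)^F$ gives
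$$\delta(X^F)\le\operatorname{gfd}X\le g(2,a)\le e(2,s).$$
The last inequality follows from Parker's theorem if $p>0$, and is trivial if $p=0$.

*The other cases.* Put $c=m-1$ if $m<\ell$, put $c=\ell-2$ if $m=\ell\ge3$, and put $c=\ell-1$ if $m>\ell$. We must show that $\delta(X^F)\le ca$. First we check that

$$
\delta_t+t-1\le ct\qquad(1\le t\le m).\tag{3.2}
$$

Each case follows from Lemma 3.4.

* If $m<\ell$, then $t(m-t)+t-1=(m-1)t-(t-1)^2\le ct$.
* If $m>\ell$, then $(\ell-2)t+t-1<ct$.
* If $m=\ell\ge3$, the cases $t=1,2$ are immediate. For $t\ge3$, we have $t(\ell-t)+t-1\le t(\ell-3)+t-1<ct$.

Next we use the bar complex, as in Totaro's work [Tot]. The classical exterior algebra is Koszul. So for $b\geq1$, the degree-$b$ part of its bar complex gives an exact sequence

$$
0\to\bar\Gamma^b\to Y^0\to\dots\to Y^{b-1}\to0 .
$$

Here $\bar\Gamma^b$ is the divided power of $\bar V$, and $Y^i$ is the sum of the $\bar\Lambda^\alpha$ over the compositions $\alpha$ of $b$ with $\sum_j(\alpha_j-1)=i$. Terms with some $\alpha_j>m$ vanish. By (R1), Lemma 3.2(2) and (3.2),

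$$
\delta\big((\bar\Gamma^b)^F\big)\le\max_\alpha\sum_j(\delta_{\alpha_j}+\alpha_j-1)\le cb .
$$

Every projective $S(m,a)$-module $P$ is a summand of a direct sum of tensor products of divided powers of total degree $a$. Hence $\delta(P^F)\le ca$. Applying (R1) to the twist of a finite projective resolution of $X$ gives $\delta(X^F)\le ca$. ∎

We also need the matching lower bound. This is essentially due to Parker [P1, P2]; Lemma 3.3 gives a short proof for $m<\ell$.

**Lemma 3.6.** *For $m\in D_\ell$ and $s\geq0$, we have $g_q(m,s)\ge e(m,s)$.*

*Proof.* For $m=0$ this holds by convention. For $m=\ell=2$ it follows from Parker's theorem, or is trivial if $p=0$.

Let $1\le m<\ell$ and $a=\lfloor s/\ell\rfloor$. Let $\nu$ be the partition of $s-\ell a$ whose $m$ entries differ by at most $1$. Put
$$M=(\bar V^F)^{\otimes a}\otimes\nabla(\nu)\in\mathrm{Pol}(m,s).$$
Any two entries of $\nu+\rho$ differ by less than $\ell$, so they have distinct residues modulo $\ell$.

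Apply Lemma 3.3 $a$ times with $t=1$. This expresses $M$ as an iterated extension of objects $\nabla(\kappa)[-d]$, one for each sequence of $a$ moves starting from $\nu+\rho$. A move adds $\ell$ to one entry and re-sorts. The final sequence is $\kappa+\rho$, and $d$ is the total number of entries jumped over.

The sign $(-1)^d$ is the sign of the permutation taking the residue sequence of $\nu+\rho$ to that of $\kappa+\rho$. So the parity of $d$ depends only on $\kappa$. All connecting maps in the resulting long exact sequences for $\operatorname{Ext}^\bullet(\Delta(\kappa),-)$ therefore vanish. Thus $\operatorname{Ext}^d(\Delta(\kappa),M)\ne0$ for every pair $(\kappa,d)$ that occurs.

Now always move the smallest entry. Any two entries then continue to differ by less than $\ell$, so each move jumps over all $m-1$ other entries. Hence $\operatorname{gfd}M\ge(m-1)a$, and Lemma 2.1 finishes the proof. ∎

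## 4. Two identities in the stable range

For $q=1$, the next two lemmas reflect the known compatibility of Ringel duality with tensor products and Frobenius twists; see [Ch] and [Tou]. We give proofs valid for all $q$.

**Lemma 4.1.** *Let $M_i\in\mathrm{Pol}(N,s_i)$ for $i=1,2$, where $N\ge s_1+s_2$. Then*
$$\operatorname{gfd}(M_1\otimes M_2)=\operatorname{gfd}M_1+\operatorname{gfd}M_2.$$

*Proof.* Only the inequality $\ge$ needs proof. We may assume that $M_i\ne0$ and $s_i>0$. Write $N=N_1+N_2$ with $N_i\ge s_i$.

Restrict to the Levi subgroup $G(N_1)\times G(N_2)$ and take the summand of bidegree $(s_1,s_2)$. This defines an exact functor $R$ to modules over
$$E=S_q(N_1,s_1)\otimes S_q(N_2,s_2).$$
The module $\Lambda^a$ restricts to $\bigoplus_i\Lambda^i\boxtimes\Lambda^{a-i}$. So $R(\Lambda^\alpha)$ is a sum of outer tensor products of tilting modules. Apply $R$ to $C(M_1\otimes M_2)$. The Künneth formula gives

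$$
\operatorname{Ext}^i_E\big(T_1\boxtimes T_2,\;R(M_1\otimes M_2)\big)=0\quad\text{for } i>\operatorname{gfd}(M_1\otimes M_2)
$$

and all tilting modules $T_1,T_2$.

Let $M_1^\circ$ be the part of $M_1$ of bidegree $(s_1,0)$, and let $M_2^\circ$ be the part of $M_2$ of bidegree $(0,s_2)$. Then $M_1^\circ\boxtimes M_2^\circ$ is a summand of $R(M_1\otimes M_2)$. Each $M_i^\circ$ is the truncation of $M_i$ to $G(N_i)$, so $\operatorname{gfd}M_i^\circ=\operatorname{gfd}M_i$ by (F4). By (2.1) and the Künneth formula, the displayed Ext group is nonzero in degree $\operatorname{gfd}M_1+\operatorname{gfd}M_2$ for suitable $T_1,T_2$. ∎

**Lemma 4.2.** *Let $\bar L$ be a simple $S(N,t)$-module, where $N\ge\ell t$. Then*
$$\operatorname{gfd}\bar L^F=(\ell-1)t+\operatorname{gfd}\bar L.$$

*Proof.* Assume $t>0$. The module $L=\bar L^F$ is simple. By (2.1) and duality, $\operatorname{gfd}L$ is the largest $i$ such that $\operatorname{Ext}^i(L,\Lambda^\alpha)\ne0$ for some composition $\alpha$ of $\ell t$. The analogous statement holds for $\bar L$.

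The algebra $S=\bigoplus_aS^a$ is a skew polynomial ring whose variables $x_i$ commute up to powers of $q$. In particular, it is Koszul. So the degree-$a$ part of its bar complex is a resolution
$$0\to\Lambda^a\to V^{\otimes a}\to\dots\to S^a\to0.$$
Tensoring these resolutions gives a resolution $B(\alpha)$ of $\Lambda^\alpha$. It has one summand $S^\gamma$ for each refinement $\gamma$ of $\alpha$. If $\gamma$ has $b$ parts, this summand lies in degree $|\alpha|-b$. The differential multiplies adjacent factors, with signs that we may take to depend only on their positions. By (F2), $B(\alpha)$ is an injective resolution.

All weights of $L$ are divisible by $\ell$. So by (F2), $\operatorname{Hom}(L,S^\gamma)=0$ unless $\gamma=\ell\bar\gamma$ for a composition $\bar\gamma$ of $t$. In particular, $\operatorname{Ext}^\bullet(L,\Lambda^\alpha)=0$ unless $\alpha=\ell\bar\alpha$.

The elements $x_i^\ell$ commute and span the submodule $L(\ell,0,\dots,0)=\bar V^F$ of $S^\ell$. So they generate a $G$-subalgebra $\bar S^F\subseteq S$. This inclusion gives injections
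$$\operatorname{Hom}_{\bar G}(\bar L,\bar S^{\bar\gamma})\to\operatorname{Hom}_G(L,S^{\ell\bar\gamma})$$
which commute with the differentials. They are bijections, because both sides have dimension $\dim\bar L_{\bar\gamma}$.

If $\bar\gamma$ has $b$ parts, the two sides lie in degrees $t-b$ and $\ell t-b$ respectively. Hence
$$\operatorname{Ext}_G^{i+(\ell-1)t}(L,\Lambda^{\ell\bar\alpha})\cong\operatorname{Ext}^i_{\bar G}(\bar L,\bar\Lambda^{\bar\alpha})$$
for all $i\in\mathbb Z$, which proves the lemma. ∎

## 5. Proof of Theorem B

Fix $N\ge\max(r,1)$, and realise all the categories $\mathcal Q$ and $\bar{\mathcal Q}$ using this $N$. Let $\Phi$ denote the maximum in Theorem B.

**Lower bound.** Let $(m,u,s,t)$ be a quadruple as in the theorem whose contribution is finite. By Lemmas 2.1 and 3.6, there is $M\in\mathcal Q(m,s)$ with $\operatorname{gfd}M\ge e(m,s)$. By Lemma 2.1 and (R1), there is a simple module $\bar L\in\bar{\mathcal Q}(u,t)$ with $\operatorname{gfd}\bar L=g(u,t)$.

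The weights of $M\otimes\bar L^F$ have entries at most $m+\ell u\le n$. So this module lies in $\mathcal Q(n,r)$. Lemmas 2.1, 4.1 and 4.2 give

$$
g_q(n,r)\ge\operatorname{gfd}(M\otimes\bar L^F)\ge e(m,s)+(\ell-1)t+g(u,t).
$$

Hence $g_q(n,r)\ge\Phi$.

**Upper bound.** By Lemma 2.1 and (R1), there is a simple module $L(\lambda)\in\mathcal Q(n,r)$ with $\operatorname{gfd}L(\lambda)=g_q(n,r)$. Write $\lambda=\lambda^0+\ell\lambda^1$. Let $m$ and $u$ be the first parts of $\lambda^0$ and $\lambda^1$, and put $s=|\lambda^0|$ and $t=|\lambda^1|$. Then $m+\ell u\le n$ and $s+\ell t=r$.

There is a surjection
$$P_m(\lambda^0)\otimes\bar L(\lambda^1)^F\longrightarrow L(\lambda),$$
where $P_0(\emptyset)=K$. Its source, and hence its kernel, lies in $\mathcal Q(n,r)$. So the kernel has $\operatorname{gfd}$ at most $g_q(n,r)$. By (R2) and Lemmas 2.1, 4.1 and 4.2,

$$
g_q(n,r)\le\operatorname{gfd}P_m(\lambda^0)+(\ell-1)t+g(u,t).\tag{5.1}
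$$

If $m=0$, the first term on the right is $0=e(0,0)$, and we are done.

Otherwise, $\nu=(\lambda^0)'$ is $\ell$-regular with exactly $m$ nonzero parts. By Lemma 2.1, the first term is the projective dimension of $T(\nu)$ in $\mathrm{Pol}(m,s)$. We apply Proposition 3.5.

* **$m\in D_\ell$.** The first term is at most $e(m,s)$. So $g_q(n,r)\le\Phi$.
* **$m=\ell\ge3$.** The first term is at most $e(\ell-1,s)$. The quadruple $(\ell-1,u,s,t)$ shows that $g_q(n,r)\le\Phi$.
* **$m>\ell$.** Write $s=b+\ell a$ with $0\le b<\ell$. The first term is at most $(\ell-1)a$. Tensoring with $\bar\Lambda^a$ maps $\bar{\mathcal Q}(u,t)$ into $\bar{\mathcal Q}(u+1,t+a)$, and it preserves $\operatorname{gfd}$ by Lemma 4.1. Hence $g(u,t)\le g(u+1,t+a)$. Since $e(1,b)=0$, inequality (5.1) gives
$$g_q(n,r)\le e(1,b)+(\ell-1)(t+a)+g(u+1,t+a).$$
The right side is at most $\Phi$, because $1+\ell(u+1)\le m+\ell u\le n$ and $b+\ell(t+a)=r$.

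This proves Theorem B. ∎

## 6. The closed formulas

**Proof of Theorem A.** Let $q=1$, so that $\ell=p$. Put $h(n,r)=r-g(n,r)$ and $f(m,s)=s-e(m,s)$. Theorem B says that

$$
h(n,r)=\min\{f(m,s)+h(u,t): m\in D_p,\ m+pu\le n,\ s+pt=r\}.
$$

Here $u<n$. By induction on $n$,

$$
h(n,r)=\min_{\mathbf m\ n\text{-admissible}}\ \ \min_{\sum_j s_jp^j=r}\ \sum_jf(m_j,s_j),\tag{6.1}
$$

where the $s_j$ are arbitrary nonnegative integers.

For $m\ne0$, the definition of $e$ gives three properties of $f(m,\cdot)$.

1. It is subadditive.
2. If $s=\sum_vd_vp^v$ in base $p$, then $f(m,s)=\sum_vd_vf(m,p^v)$.
3. We have $p^{v-1}\le f(m,p^v)\le p^v$ for all $v\geq0$.

Fix $\mathbf m$. By properties 1 and 2, the inner minimum in (6.1) is the least total cost of writing $r$ as a sum of powers of $p$, with the following costs. Each summand $p^i$ is assigned an index $j\le i$ with $m_j\ne0$, and it then costs $f(m_j,p^{i-j})$.

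By property 3, the largest available $j$ is always a cheapest choice. The resulting cost is exactly $w_i(\mathbf m)$.

Property 1 also gives $w_{i+1}(\mathbf m)\le p\,w_i(\mathbf m)$. So replacing $p$ summands $p^i$ by one summand $p^{i+1}$ never increases the cost. The base-$p$ expansion of $r$ is therefore optimal, and the inner minimum equals $\sum_ir_iw_i(\mathbf m)$. ∎

**Proof of Corollary C.** (1) We have $w_i(\mathbf m)\ge1$, with equality exactly when $m_i\ne0$. So the minimum in Theorem A equals $\sigma_p(r)$ exactly when some admissible $\mathbf m$ has $m_i\neq0$ for every $i$ with $r_i\ne0$. This is the stated condition on $n$.

(2) An admissible $\mathbf m$ has $m_k\le a<p$ and $m_j=0$ for $j>k$. Let $i>k$. If $m_k\ne0$, then $w_i(\mathbf m)\ge(p+1-a)p^{i-k-1}$ by definition. If $m_k=0$, then property 3 gives $w_i(\mathbf m)\ge p^{i-k}$, so the same inequality holds. Together with $w_i(\mathbf m)\ge1$ for $i\le k$, this proves the upper bound.

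For equality, take $m_k=a$, take $m_i=1$ for those $i<k$ with $r_i\neq0$, and set all other entries to $0$. This sequence is admissible under the stated condition. The condition holds whenever $p^{k+1}\mid r$, which gives the limit superior. ∎

**Proof of Corollary D.** Here $g(u,t)=0$ for all $u\ge1$. Every term in Theorem B is at most $(\ell-1)\lfloor r/\ell\rfloor$.

This value is attained with $(m,u)=(1,1)$ if $n>\ell$. It is attained with $(m,u)=(0,1)$ if $n=\ell$ and $\ell\mid r$.

In the remaining cases, every finite term has $u=t=0$. So $g_q(n,r)$ is the maximum of $e(m,r)$ over $m\in D_\ell$ with $m\le n$. This is $(n-1)\lfloor r/\ell\rfloor$ if $n<\ell$, and $(\ell-2)\lfloor r/\ell\rfloor$ if $n=\ell$. ∎
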